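\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}

\title{The optimal error exponent for rank-based PC algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harris and Drton showed that a rank-based PC algorithm recovers a
Gaussian copula graphical model with an error exponent of order
$nc^2\lambda^4/q^2$. Here $n$ is the sample size, $q-2$ the degree of
the graph, $c$ the smallest non-zero partial correlation, and $\lambda$
the smallest eigenvalue of a $q\times q$ principal submatrix of the
latent correlation matrix. For bounded degree, we construct rank tests
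that raise the exponent to $nc^2\min\{1,n^4\lambda^2\}$, up to a power
of $\log n$. We prove that no estimator has an exponent of larger order
once the degree bound is at least $17$. For unbounded degree, we show
that the PC algorithm with normal scores is consistent under the
Gaussian scaling conditions whenever $\lambda$ is at least of order $c$.
\end{abstract}

\keywords{Copula, graphical model, minimax rate, nonparanormal
distribution, normal scores, PC algorithm}

\maketitle

\section{Introduction}

Consider a directed acyclic graph (DAG) $G$ whose vertex set $V$ has
$p\ge2$ elements, and write $\deg(G)$ for its maximum degree. A random
vector $X=(X_v)_{v\in V}$ is \emph{faithful} to $G$ if its conditional
independences are exactly the d-separation relations of $G$. These
relations determine $G$ up to Markov equivalence. The equivalence class
is represented by the completed partially directed acyclic graph $C(G)$,
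which has the same skeleton as $G$. The PC algorithm \cite{SGS}
estimates $C(G)$ from tests of conditional independence. We need only
the following property; see \cite{KB} and \cite[Theorem~1]{HD}.

\begin{theorem}\label{thm:pc}
If the PC algorithm is told correctly whether $S$ d-separates $u$ and
$v$ whenever $|S|\le\deg(G)$, then it returns $C(G)$.
\end{theorem}

The distributions we study are those of \cite{LLW}, in the form used in
\cite{HD}.

\begin{definition}
For a positive definite correlation matrix $\Sigma$ and strictly
increasing, possibly discontinuous, functions $f=(f_v)_{v\in V}$, the
nonparanormal distribution $\mathit{NPN}(f,\Sigma)$ is the law of
$(f_v(Y_v))_{v\in V}$, where $Y\sim N(0,\Sigma)$.
\end{definition}

Given a symmetric matrix $T$, form the Schur complement of $T_{S,S}$ in
the principal submatrix indexed by $S\cup\{u,v\}$. Let $\rho_{uv|S}(T)$
be the correlation computed from this $2\times2$ matrix. Under
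$\mathit{NPN}(f,\Sigma)$, the variables $X_u$ and $X_v$ are independent
given $X_S$ exactly when the partial correlation
$\rho_{uv|S}:=\rho_{uv|S}(\Sigma)$ vanishes.

Harris and Drton \cite{HD} estimate $\rho_{uv|S}$ from Spearman's $\rho$
or Kendall's $\tau$ and bound the error probability of the resulting PC
algorithm. Compared with the Gaussian theory of Kalisch and B\"uhlmann
\cite{KB}, their bound loses a factor of the degree and the fourth power
of a minimal eigenvalue. This paper asks how much of that loss is caused
by the unknown transformations $f_v$.

Section~\ref{sec:ranks} introduces two rank-based estimators of partial
correlations. Section~\ref{sec:rpc} states our results and compares them
with earlier work. The upper bounds are proved in
Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}.
Section~\ref{sec:conclusion} lists what remains open.

\section{Rank correlations}\label{sec:ranks}

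Suppose we have $n\ge3$ independent observations from
$\mathit{NPN}(f,\Sigma)$. Let $Z$ be the $n\times p$ matrix of latent
normal values, with columns $Z_j$. The rank $R_{ij}$ of $Z_{ij}$ within
its column is observable. We write $\Phi$ for both the standard normal
distribution function and the corresponding measure.

The \emph{normal scores} are $\hat Z_{ij}=\Phi^{-1}(R_{ij}/(n+1))$. They
give the estimator
\begin{equation}\label{eq:ns}
 \hat\rho_{uv|S}=\rho_{uv|S}(\hat Z^T\hat Z).
\end{equation}
Normal scores are efficient for the bivariate Gaussian copula \cite{KW}.
Their use in high dimensions is studied in \cite{LLW,MHZ,CDHY}.

A normal score typically misses its latent value by about $n^{-1/2}$,
which hides any residual of smaller size. However, this error varies
slowly with the rank, and its increments between nearby ranks are only
about $1/n$. Our second estimator projects out the slowly varying part.
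It also computes the scores twice, from independent subsamples, so that
the remaining errors average out in inner products. Heuristically, the
error left in a covariance is $n^{-2}\cdot n^{-1/2}$. We call this
estimator \emph{calibrated}. It is constructed in Section~\ref{sec:cal},
where we prove the following bound.

\begin{proposition}[Calibrated partial correlations]\label{prop:cal}
Let $I=S\cup\{u,v\}$ have at most $q$ elements, and let $t\ge1$. There
is an estimator $\tilde\rho_{uv|S}$, depending only on $t$ and on the
ranks in the columns $I$, with the following property. If all
eigenvalues of $\Sigma_{I,I}$ are at least $\lambda$, then with
probability at least $1-e^{-t}$,
\[
 |\tilde\rho_{uv|S}-\rho_{uv|S}|\le
 K_q(\log n)^{13}\sqrt{\frac tn}\Big(1+\frac1{n^2\lambda}\Big),
\]
where $K_q$ depends only on $q$.
\end{proposition}

\section{Rank PC algorithm}\label{sec:rpc}

As in \cite{HD}, a Rank PC (RPC) algorithm accepts a conditional
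independence when the rank-based estimate of the partial correlation is
at most $\gamma$ in absolute value. We denote the output by
$\hat C_\gamma$ for normal scores and by $\tilde C_{\gamma,t}$ for the
calibrated estimator.

For an integer $q\ge2$ and $c,\lambda\in(0,1]$, let
$\mathcal P(p,q,c,\lambda)$ consist of the distributions
$\mathit{NPN}(f,\Sigma)$ such that
\begin{itemize}
\item the distribution is faithful to a DAG $G$ with $p$ nodes and
 $\deg(G)\le q-2$;
\item every non-zero $\rho_{uv|S}$ with $|S|\le q-2$ has absolute value
 at least $c$;
\item every $\Sigma_{I,I}$ with $|I|\le q$ has smallest eigenvalue at
 least $\lambda$.
\end{itemize}
These are the hypotheses of \cite[Theorem~2]{HD}, which bounds the error
probability by
\begin{equation}\label{eq:HD}
 \frac A2\,p^2\exp\Big(-\frac{B\lambda^4nc^2}{36q^2}\Big)
\end{equation}
with constants $A$ and $B$. Our main result identifies what should
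replace $\lambda^4$.

\begin{theorem}[Optimal error exponent]\label{thm:main}
Let $\mathcal E=nc^2\min\{1,n^4\lambda^2\}$.
\begin{enumerate}
\item[(i)] For every $q$ there is a constant $K_q'$ such that, with
$\gamma=c/2$ and a suitable $t=t(n,q,c,\lambda)$,
\[
 \sup_{\mathcal P(p,q,c,\lambda)}
 \PP\big(\tilde C_{\gamma,t}\ne C(G)\big)
 \le p^q\exp\Big(-\frac{\mathcal E}{K_q'(\log n)^{26}}\Big).
\]
\item[(ii)] There are absolute constants $K,c_0>0$ such that, if
$q\ge19$, $p\ge18$ and $c,\lambda\le c_0$, then every estimator
$\hat C$, rank-based or not, satisfies
\[
 \sup_{\mathcal P(p,q,c,\lambda)}\PP\big(\hat C\ne C(G)\big)
 \ge\frac12\min\Big\{1,\frac p{144}\exp(-K\mathcal E)\Big\}.
\]
\end{enumerate}
\end{theorem}

For fixed $q\ge19$, the sample size that is necessary and sufficient for
a small constant error probability is therefore
\[
 \frac{\log p}{c^2}+\frac{(\log p)^{1/5}}{(\lambda c)^{2/5}},
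\]
up to a power of $\log n$. The calibrated estimator involves an
exhaustive search and is not meant for computation. Normal scores cost
no more than Spearman's $\rho$, and for them we can let the degree grow.

\begin{theorem}[Error bound for normal scores]\label{thm:ns}
There is an absolute constant $K$ such that, if $\delta\in(0,1)$ and
\[
 n\ge K\Big(\frac{q\log(p/\delta)}{c^2}
 +\frac{q\,(\log(p/\delta)+\log\log n)}{\lambda c}\Big),
\]
then $\PP(\hat C_{c/2}\ne C(G))\le\delta$ throughout
$\mathcal P(p,q,c,\lambda)$.
\end{theorem}

Call an estimator \emph{consistent} if its maximal error probability
over $\mathcal P(p_n,q_n,c_n,\lambda_n)$ tends to zero.

\begin{corollary}[Consistency of RPC]\label{cor}
Let $a,b,d,f\ge0$ and suppose that
\[
 \log p_n=O(n^a),\quad q_n=O(n^b),\quad
 c_n=\Omega(n^{-d}),\quad\lambda_n=\Omega(n^{-f}).
\]
\begin{enumerate}
\item[(i)] RPC with normal scores is consistent if $a+b+2d<1$ and
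$a+b+d+f<1$.
\item[(ii)] If $q_n$ is bounded, calibrated RPC is consistent if
\begin{equation}\label{eq:region}
 a+2d<1\qquad\text{and}\qquad a+2d+2f<5.
\end{equation}
\item[(iii)] Let $q_n\ge19$, $p_n\ge18$ and $c_n,\lambda_n\le c_0$, and
let $\log p_n$, $c_n$, $\lambda_n$ have the exact orders $n^a$,
$n^{-d}$, $n^{-f}$. If either inequality in \eqref{eq:region} is
strictly reversed, then no estimator is consistent.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $\delta=1/n$ in Theorem~\ref{thm:ns}. Under
\eqref{eq:region}, $\mathcal E/\log p_n$ grows at least like a power of
$n$, which gives (ii). In (iii) we have $\mathcal E=o(\log p_n)$, so the
lower bound in Theorem~\ref{thm:main} is eventually at least $1/288$.
\end{proof}

The condition obtained from \eqref{eq:HD} in \cite{HD} is
$a+2b+2d+4f<1$. The Gaussian condition of \cite{KB}, for polynomially
growing $p_n$ and partial correlations bounded away from $\pm1$, is
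$b+2d<1$. Part (i) reaches the Gaussian condition whenever $f\le d$. For
bounded degree and $a=d=0$, the admissible decay of the eigenvalue
improves from $f<1/4$ to $f<5/2$, and $5/2$ is sharp. If $Z$ were
observed, $\lambda$ would play no role; see \eqref{eq:wishart} and
Lemma~\ref{lem:schur}. The second inequality in \eqref{eq:region} is
thus the price of the unknown marginals.

The strongest other tools we know for this problem are the sparse
spectral norm bounds for Spearman's and Kendall's matrices \cite{MZ,BK}.
Even when the largest eigenvalues are bounded, these have order
$\sqrt{q\log p/n}$ at best. Through Lemma~\ref{lem:schur} they lead to
$a+b+2d+2f<1$, which is more restrictive than (i) for all $f>0$. Our
results need no bound on largest eigenvalues. The minimax sample size
$\log p/c^2$ is known for Gaussian polytrees \cite{WGTAB}, and
\cite{GWA} reduces the learning of polyforests to conditional
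independence testing. As in the latter paper, we obtain the factor
$\log p$ in the lower bound from disjoint copies of a small graph.

\section{Proof of the error bounds}\label{sec:upper}

Fix $u,v,S$ and put $I=S\cup\{u,v\}$. Let $Y\sim N(0,\Sigma)$ be
independent of the data. For $j\in\{u,v\}$, let $\beta_j\in\RR^S$ and
$\sigma_j^2$ be the coefficient vector and the residual variance in the
regression of $Y_j$ on $Y_S$. Define the vector $r_j$ by
\[
 r_j^TY=(Y_j-\beta_j^TY_S)/\sigma_j,
\]
and put $W_j=Zr_j$. The pair $(W_u,W_v)$ is independent of $Z_S$. Its
rows are $N(0,\Gamma)$, where $\Gamma$ is the $2\times2$ correlation
matrix with off-diagonal entry $\rho_{uv|S}$. We regard $\RR^S$ as a
subspace of $\RR^I$, and note that
\begin{equation}\label{eq:l1}
 \|x\|_1\le\sqrt{q/\lambda}\qquad
 \text{if }x\in\RR^I\text{ and }x^T\Sigma x=1.
\end{equation}
This applies to $r_u$ and $r_v$. Norms without subscript are Euclidean.

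\begin{lemma}[Errors in a residual basis]\label{lem:schur}
Let $T$ be a symmetric $I\times I$ matrix, let the columns of $U$ be a
basis of $\RR^S$, and let $\varepsilon\le1/6$. Suppose that for
$j,k\in\{u,v\}$,
\[
 |r_j^TTr_k-\Gamma_{jk}|\le\varepsilon,\qquad
 \|U^TTr_j\|^2\le\varepsilon,\qquad U^TTU\succeq\tfrac12\mathrm{Id}.
\]
Then $|\rho_{uv|S}(T)-\rho_{uv|S}|\le12\varepsilon$.
\end{lemma}

\begin{proof}
Passing to the basis $(r_u,r_v,U)$ divides the $(j,k)$ entry of the
Schur complement by $\sigma_j\sigma_k$, which preserves the correlation.
The new entry is
\[
 r_j^TTr_k-r_j^TTU(U^TTU)^{-1}U^TTr_k,
\]
and this is within $3\varepsilon$ of $\Gamma_{jk}$. Hence the
correlation is within $6\varepsilon/(1-3\varepsilon)\le12\varepsilon$ of
$\Gamma_{uv}$.
\end{proof}

By \eqref{eq:l1}, an entrywise error $\epsilon$ in an estimate of
$\Sigma$ allows $\varepsilon=q\epsilon/\lambda$. So, up to the constant,
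$\lambda^4$ can be replaced by $\lambda^2$ in \eqref{eq:HD} without
changing the estimator.

\subsection{Normal scores}
In this subsection, implied constants are absolute.

\begin{lemma}[Error in normal scores]\label{lem:scores}
Let $z\in\RR^n$ be standard normal, with normal scores $\hat z=z+e$. For
$t\ge1$, with probability at least $1-3e^{-t}$,
\[
 \|e\|^2=O(\log\log n+t),\qquad |e^Tz|=O(\sqrt{nt}+t).
\]
\end{lemma}

\begin{proof}
Let $\mu_n$ and $\nu_n$ be the empirical measures of $z$ and $\hat z$,
and let $\mathcal W$ be the quadratic Wasserstein distance. The two
vectors are ordered alike, so $\|e\|=\sqrt n\,\mathcal W(\mu_n,\nu_n)$.
The measure $\nu_n$ is not random, and
\[
 \mathcal W(\nu_n,\Phi)^2=\sum_{i=1}^n\int_{(i-1)/n}^{i/n}
 \big(\Phi^{-1}(y)-\Phi^{-1}(\tfrac i{n+1})\big)^2dy.
\]
Since $(\Phi^{-1})'(y)=O(1/\min\{y,1-y\})$, the $i$th term is
$O(n^{-1}\min\{i,n+1-i\}^{-2})$. The sum is therefore $O(1/n)$. In
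particular $\|\hat z\|=\sqrt n+O(1)$.

It is known that $\EE\,\mathcal W(\mu_n,\Phi)^2=O(\log\log n/n)$; see
\cite{BL,BF}. Moreover, $\|e\|$ is a $1$-Lipschitz function of $z$,
because sorting is a contraction. Gaussian concentration gives the first
claim. The second follows from
$2e^Tz=\|\hat z\|^2-\|z\|^2-\|e\|^2$ and the $\chi^2$ tail bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ns}]
Put $E=\hat Z-Z$, $T=\hat Z^T\hat Z/n$ and
\[
 \zeta^2=\frac{q\log(p/\delta)}n,\qquad
 \alpha^2=\frac{q(\log(p/\delta)+\log\log n)}{\lambda n},
\]
so that $\zeta\le\alpha\le1$. There are at most $p^q$ triples $(u,v,S)$
with $|S|\le q-2$. With probability at least $1-\delta$, the following
bounds hold for all these triples, all $j\in I$ and $k\in\{u,v\}$, and
all $x,y\in\RR^I$ with $x^T\Sigma x=y^T\Sigma y=1$:
\begin{gather}
 x^T(Z^TZ/n-\Sigma)y=O(\zeta),\label{eq:wishart}\\
 \|E_j\|=O\big(\alpha\sqrt{n\lambda/q}\big),\qquad
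 E_j^TZ_j=O(n\zeta),\label{eq:columns}\\
 E_j^T\big(W_k-(\Sigma r_k)_jZ_j\big)=O(\sqrt n\,\zeta\|E_j\|).
 \label{eq:cross}
\end{gather}
The first is the usual bound on the singular values of a Gaussian matrix
\cite[Theorem~II.13]{DS}, and the second is Lemma~\ref{lem:scores}. For
the third, $E_j$ is a function of $Z_j$. The vector in parentheses is
independent of $Z_j$ and has independent centered normal entries of
variance at most one.

By \eqref{eq:l1} and \eqref{eq:columns}, $\|Ex\|=O(\alpha\sqrt n)$.
Hence $x^T(T-\Sigma)y=O(\alpha)$. Choose $U$ with
$U^T\Sigma U=\mathrm{Id}$. As $U^T\Sigma r_j=0$, the last two conditions
of Lemma~\ref{lem:schur} hold with $\varepsilon=O(\alpha^2)$, once $K$
is large.

For the first condition, let $j,k\in\{u,v\}$. We have $(\Sigma r_k)_l=0$
for $l\in S$, and $(\Sigma r_k)_j=\sigma_j\Gamma_{jk}$. Summing
\eqref{eq:cross} with the entries of $r_j$ as weights gives
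\[
 (Er_j)^TW_k=\Gamma_{jk}E_j^TZ_j+O(n\alpha\zeta)=O(n\zeta).
\]
Therefore $r_j^TTr_k=\Gamma_{jk}+O(\zeta+\alpha^2)$. By
Lemma~\ref{lem:schur}, all the partial correlations are estimated to
within $O(\zeta+\alpha^2)$. This is less than $c/2$ for large $K$, so
all tests are correct and Theorem~\ref{thm:pc} applies.
\end{proof}

\subsection{Calibrated scores}\label{sec:cal}
We now prove Proposition~\ref{prop:cal}. We may take $q=|I|$, and
implied constants may depend on $q$. Split the data into five batches of
size $m=\lfloor n/5\rfloor$: a \emph{base} batch, a \emph{validation}
batch, a \emph{test} batch and two \emph{scoring} batches. We describe
the construction in terms of latent values, but it uses only comparisons
within columns.

Let $L=\lceil\log m\rceil$. After replacing $t$ by $L^2t$, it suffices
to treat $t\ge L^2$ and to obtain an error $O(\varepsilon)$ with
probability $1-O(e^{-t})$, where
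\[
 \varepsilon=L^{12}\sqrt{t/m}\,\big(1+1/(m^2\lambda)\big).
\]
We call events of probability $1-O(e^{-t})$ \emph{likely}. The estimator
will lie in $[-1,1]$, so we may assume that $m$ is large and that
$\varepsilon$ is below a small constant. Then $\lambda\ge m^{-3}$, and
\[
 s:=\lceil\sqrt{tm}\,\rceil\quad\text{satisfies}\quad
 t\le s=O(m/L^{12}).
\]

For an integer $w\in[L^2,m]$, cut $\RR$ into $\lfloor m/w\rfloor$
intervals of equal $\Phi$-measure, called \emph{$w$-bins}. Given a
standard normal sample of size $m$, call a bin \emph{irregular} if it
contains fewer than $w/2$ or more than $4w$ points.

\begin{lemma}[Irregular bins]\label{lem:bins}
Let $\tau\ge L^2$. With probability $1-O(e^{-\tau})$, there are
$O(\tau/w)$ irregular bins, and together they contain $O(\tau)$ points.
\end{lemma}

\begin{proof}
Each bin has expected count in $[w,2w)$. If the overfull bins hold $k$
points in total, there are at most $k/(4w)$ of them. A fixed family of
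at most that many bins has expected count at most $k/2$. By Chernoff's
bound it holds $k$ points with probability at most $e^{-k/6}$, and there
are $e^{o(k)}$ such families. Similarly, $k$ given bins are all
underfull with probability at most $e^{-kw/8}$, and they can be chosen
in $e^{o(kw)}$ ways. Union bounds finish the proof.
\end{proof}

Let $\hat F$ be the empirical distribution of a standard normal sample
of size $m$. Its \emph{score function} is $g=\Phi^{-1}\circ\hat F$, with
infinite values replaced by zero. The next lemma shows that the errors
in short increments of $g$ behave like weak, centered noise. In it, $R$
is a constant depending only on $q$.

\begin{lemma}[Increments of scores]\label{lem:incr}
Let $\ell=w/m$. Fix points $z_i,z_i'\in[-R,R]$, for
$i\in\mathcal G\subseteq\{1,\dots,m\}$, with $|z_i-z_i'|=O(\ell)$.
Suppose no $w$-bin contains more than $4w$ of the $z_i$. Then there is a
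vector $e\in\RR^m$, determined by the sample and these points, such that
$\|e\|_\infty=O(\ell)$ and:
\begin{enumerate}
\item[(a)] It is likely that $e_i=g(z_i)-g(z_i')-(z_i-z_i')$ for all but
$O(t)$ indices $i\in\mathcal G$.
\item[(b)] For each fixed $x\in\RR^m$ and $\tau\ge t$, we have
$x^Te=O(\ell\sqrt\tau\,\|x\|)$ with probability $1-O(e^{-\tau})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_i$ be the left-open, right-closed interval between $z_i$ and
$z_i'$. Each $J_i$ meets $O(1)$ bins, and each bin meets $O(w)$ of the
$J_i$. Call $i$ \emph{bad} if $J_i$ meets an irregular bin. Define $e_i$
by the formula in (a) if $i\in\mathcal G$ is not bad and
$\|\hat F-\Phi\|_\infty\le\sqrt{t/m}$. Otherwise put $e_i=0$. Then (a)
follows from Lemma~\ref{lem:bins} and the Dvoretzky--Kiefer--Wolfowitz
(DKW) inequality.

Put $h_i=(z_i-z_i')/\Phi(J_i)=O(1)$, with $0/0=0$, and
$\xi_i=h_i(\hat F-\Phi)(J_i)$. The second derivative of $\Phi^{-1}$ is
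bounded near $[\Phi(-R),\Phi(R)]$. Moving the endpoints of a secant by
at most $\sqrt{t/m}$ thus changes its slope by $O(\sqrt{t/m})$. Also
$\hat F(J_i)=O(\ell)$ if $i$ is not bad. So whenever $e_i$ is defined by
the formula in (a),
\[
 e_i=\xi_i+O(\ell\sqrt{t/m})=O(\ell).
\]
The remainder terms form a vector of norm $O(\ell\sqrt t)$.

In (b), we may assume that $x$ is supported on $\mathcal G$. Its
$\lceil\tau\rceil$ largest entries contribute $O(\ell\sqrt\tau\|x\|)$ by
the Cauchy--Schwarz inequality. Let $y$ be $x$ with these entries set to
zero, so that $\|y\|_\infty\le\|x\|/\sqrt\tau$. It remains to bound
$y^T\xi$ and $\sum_{i\text{ bad}}|y_i\xi_i|$.

We have $y^T\xi=\int\psi\,d(\hat F-\Phi)$ for
$\psi=\sum_iy_ih_i1_{J_i}$. Each point lies in $O(w)$ intervals, so
\[
 \|\psi\|_\infty=O(w\|x\|/\sqrt\tau),\qquad
 \int\psi^2d\Phi=O(w\ell\|x\|^2).
\]
Bernstein's inequality gives $y^T\xi=O(\ell\sqrt\tau\|x\|)$ with the
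required probability. By Lemma~\ref{lem:bins}, with probability
$1-O(e^{-\tau})$ the union of the bad intervals has measure $O(\tau/m)$
under both $\hat F$ and $\Phi$. Then
$\sum_{i\text{ bad}}|\xi_i|=O(w\tau/m)=O(\ell\tau)$, and multiplying by
$\|y\|_\infty$ completes the proof.
\end{proof}

To use Lemma~\ref{lem:incr}, we need a reference point near each
coordinate of each test observation. The reference points may depend on
that observation only through its coordinates in $S$, so that they are
independent of its residuals. For coordinate $j$ we aim at precision
$\ell_j=w_j/m$, where
\[
 w_j=\begin{cases}
 L^4,&j\in S,\\
 \min\{m,\lceil L^4(m\sigma_j+1+\|\beta_j\|_1)\rceil\},&j\in\{u,v\}.
 \end{cases}
\]
The estimator will not need to know $w_u$ and $w_v$.

Let $\eta=10^{-4}/q$ and fix $R$ by $\Phi(-R)=\eta/4$. A \emph{knot} of
column $j$ is a base value whose rank is a multiple of $L^2$ in
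$[\eta m,(1-\eta)m]$. A number $y$ is \emph{central} if it lies between
the extreme knots, and then $[y]_j$ denotes the largest knot not
exceeding $y$. The \emph{position} of $y\in\RR^S$ records how many base
values lie below each of its coordinates. A batch is \emph{even} if, in
each column, every interval $J$ contains between $m\Phi(J)/2-L^2$ and
$2m\Phi(J)+L^2$ values. By Chernoff's bound for intervals with endpoints
$\Phi^{-1}(k/m)$, a batch is even with probability $1-o(1)$.

A \emph{rule} takes the rank array of the base batch and a position. It
either abstains or names, by its rank, a knot of column $u$. We use two
classical facts.
\begin{itemize}
\item (Vapnik--Chervonenkis) If a class of sets cuts out at most $N$
subsets of any $2m$ points, then its empirical frequencies are uniformly
within $x$ of their probabilities, except with probability at most
$4Ne^{-mx^2/8}$.
\item (Borell \cite{Bo}) If $\xi$ is a linear function of a log-concave
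random vector and $\PP(|\xi|\le\delta)\ge2/3$, then
$\PP(|\xi|>x\delta)\le2^{-x/2}$ for all $x\ge1$.
\end{itemize}

\begin{lemma}[Predicting a rank]\label{lem:rule}
There is a family of $m^{O(1)}$ rules, not depending on $\Sigma$, with
the following property. If $w_u\le\eta m/4$, then for one of the rules,
with probability at least $1/2$, the base batch is even and,
conditionally on it,
\begin{enumerate}
\item[(a)] the rule abstains at $Y_S$ with probability at most $1/100$;
\item[(b)] it names a knot $\theta$ with $|Y_u-\theta|>\ell_u$ with
probability at most $1/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build a rule from $\Sigma$. Put
$\delta=L^2(\sigma_u+(1+\|\beta_u\|_1)/m)$, so that
$\ell_u\ge L^2\delta$. Call a batch \emph{typical} if it is even and
each of its rows $z$ satisfies $|z_u-\beta_u^Tz_S|\le L\sigma_u$. The
base batch is typical with probability $1-o(1)$. For each rank array,
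fix a typical matrix $Z'$ with these ranks. If there is none, name the
first knot. For central $y$, let $h_j(y)$ be the entry in column $j$ of
$Z'$ that has the same rank as $[y]_j$. Put $h_j(y)=0$ otherwise. Name a
knot $\theta$ that minimizes
\[
 \Big|h_u(\theta)-\sum_{j\in S}\beta_{uj}h_j(Y_j)\Big|.
\]

In an even batch, central numbers are bounded, and two of them that
enclose $k$ base values are $O((k+L^2)/m)$ apart. Apply this to $Z'$.
Every base row $z$ with central coordinates then satisfies
\begin{equation}\label{eq:fit}
 \Big|h_u(z_u)-\sum_{j\in S}\beta_{uj}h_j(z_j)\Big|\le K_1\delta
\end{equation}
for a constant $K_1$. These rows make up a fraction at least $1-3q\eta$
of the batch. Now let the $h_j$ range over all step functions with
$O(m/L^2)$ steps. On $2m$ points, the steps can be placed in
$e^{O(m/L)}$ ways. For each placement, \eqref{eq:fit} is a pair of
linear inequalities in $O(m/L^2)$ unknowns. The sets \eqref{eq:fit}
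therefore cut out $e^{O(m/L)}$ subsets. It follows that $Y$ satisfies
\eqref{eq:fit} with probability at least $1-3q\eta-o(1)$.

Suppose it does, that the base batch is typical, and that $Y_u$ is
central. Comparing $\theta$ with the knot $[Y_u]_u$ gives
$|h_u(\theta)-h_u(Y_u)|\le2K_1\delta$. As $Z'$ is even, the ranks of
these two knots differ by $O(m\delta)$. As the base batch is even,
$|Y_u-\theta|\le K_2\delta$ for a constant $K_2$. Thus
\[
 \PP(|Y_u-\theta|>K_2\delta)\le3q\eta+5\eta+o(1)<10^{-3}.
\]

Next, condition on the rank array and on the position of $Y_S$. This
restricts the jointly normal base batch and $Y$ to a convex cone, so the
conditional law is log-concave. On this cone, $Y_u-\theta$ is linear.
Make the rule abstain whenever the conditional probability of
$|Y_u-\theta|>K_2\delta$ exceeds $1/3$. It then abstains with
probability at most $3\cdot10^{-3}$. By Borell's inequality, it names a
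knot farther than $\ell_u$ from $Y_u$ with probability
$e^{-\Omega(L^2)}\le m^{-2}$.

Let the family consist of the rules built from all positive definite
$I\times I$ correlation matrices with entries in $m^{-10}\mathbb Z$.
Since $\lambda\ge m^{-3}$, rounding $\Sigma_{I,I}$ to this grid changes
$\delta$ by a factor $1+o(1)$. By Pinsker's inequality, it changes the
law of $m+1$ observations by $O(m^{-6})$ in total variation. The last
two probability bounds thus hold under $\Sigma$, up to $O(m^{-6})$, for
the rule built from the rounded matrix. By Markov's inequality,
evenness, (a) and (b) hold together with probability at least
$0.7-o(1)$.
\end{proof}

We must still select a rule and raise the probability $1/2$ to
$1-O(e^{-t})$. An \emph{anchor} for column $j$ is a partially defined
function $\theta_j$ of the position of $y\in\RR^S$, whose values are
$O(m/L^2)$ of the base values in column $j$. It is \emph{accurate} if
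its values lie in $[-R,R]$ and, for a suitable constant $K_3$,
\begin{equation}\label{eq:accurate}
 \PP_Y\big(\theta_j(Y_S)\text{ is defined, and }|Y_j|>R\text{ or }
 |Y_j-\theta_j(Y_S)|>K_3\ell_j\big)=O(L^2s/m).
\end{equation}

\begin{lemma}[Anchors]\label{lem:anchors}
From the ranks of the base and validation batches one can construct a
set $I'$ with $S\subseteq I'\subseteq I$, and anchors $\theta_j$ for
$j\in I'$, such that the following is likely. All anchors are accurate,
they are simultaneously defined at $Y_S$ with probability at least
$3/4$, and $\ell_j>\eta/4$ for $j\notin I'$.
\end{lemma}

\begin{proof}
For $j\in S$, put $\theta_j(y)=[y_j]_j$ when $y_j$ is central. We
describe the construction for $u$; the one for $v$ is the same. A
\emph{candidate} consists of
\begin{itemize}
\item a rule from Lemma~\ref{lem:rule} and an integer
 $w\in[L^4,\eta m/4]$;
\item a set $D$ of at most $s$ base rows;
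\item a rank array that orders the rows outside $D$ as observed.
\end{itemize}
There are $e^{O(sL)}$ candidates. In each column, the rows outside $D$
cut the line into gaps. The candidate abstains at $y$ if some $y_j$ lies
in a gap into which its array places a row of $D$. Otherwise $y$ has a
well-defined position in the array, and we apply the rule. If the rule
names the rank $k$, take the ranks from $k-w$ to $k+w$ in the array, and
widen this range until both ends are rows outside $D$. The candidate
reports the closed interval between the actual values of these two rows.
This interval contains at most $3w$ values from rows outside $D$. The
actual ranks of its ends lie in $[\eta m/2,(1-\eta/2)m]$. The candidate
\emph{misses} an observation if it reports an interval that does not
contain the $u$-coordinate.

A candidate \emph{passes} if it abstains on at most $m/20$ validation
rows and misses at most $L^2s$ of them. If none passes, omit $u$ from
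$I'$. Otherwise choose a passing candidate with least $w$, and let
$\theta_u$ be the left end of the interval it reports. Condition on the
base batch and apply Chernoff's bound and a union bound. It is likely
that every passing candidate abstains with probability at most $1/10$
and misses with probability at most $2L^2s/m$.

Suppose $w_u\le\eta m/4$. We claim it is likely that a candidate with
$w=w_u$ passes. For a product measure with $m$ factors, the probability
of being at Hamming distance at least $s$ from a set $\mathcal A$ is at
most $e^{-s^2/m}/\PP(\mathcal A)$ \cite[Proposition~2.1.1]{Ta}. So it is
likely that the base batch agrees, outside a set $D$ of at most $s$
rows, with a batch $Z^*$ that has the properties in
Lemma~\ref{lem:rule}. Take the candidate formed by the rule from that
lemma, $w_u$, $D$ and the ranks of $Z^*$. Since $Z^*$ is even, each of
its spacings has measure at most $2L^2/m$. The candidate therefore
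abstains with probability at most $1/100+O(sL^2/m)$. Again by evenness,
an interval of length $\ell_u$ contains at most $0.8w_u+L^2<w_u$ values
of $Z^*$. The reported interval thus covers all points within $\ell_u$
of the named knot of $Z^*$, and the candidate misses with probability at
most $1/m$. Chernoff's bound proves the claim. Consequently, it is
likely that either $u\notin I'$ and $\ell_u>\eta/4$, or the chosen
candidate has $w\le w_u$.

By the DKW inequality, it is likely that all base values with rank in
$[\eta m/2,(1-\eta/2)m]$ lie in $[-R,R]$, and that each $Y_j$ is central
with probability at least $1-3\eta$. The anchors are then simultaneously
defined with probability at least $0.8-3q\eta>3/4$.

It remains to verify \eqref{eq:accurate} for $j\in I'$. Unless there is
a miss, $Y_j$ and its anchor lie in an interval $J\subseteq[-R,R]$ that
contains at most $3w_j$ base values from rows outside $D$. Here
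$D=\emptyset$ for $j\in S$. If $12w_j>m$, then $J$ has length
$O(\ell_j)$. Otherwise consider the $12w_j$-bins. A bin contained in $J$
is irregular or holds at least $3w_j$ values from $D$. By
Lemma~\ref{lem:bins}, it is likely that only $O(s/w_j)$ bins are of
these two kinds. If $\Phi(J)>96\ell_j$, then $J$ contains a bin adjacent
to that of $Y_j$, so this event has probability $O(s/m)$. If
$\Phi(J)\le96\ell_j$, then $J$ has length $O(\ell_j)$.
\end{proof}

We can now define the estimator. Let $Z$, $W_u$ and $W_v$ refer to the
test batch, and let $A$ be the set of test rows at which all anchors are
defined. For $B\subseteq\{1,\dots,m\}$, consider the vectors in $\RR^m$
that are supported on $A\setminus B$ and sum to zero over every level
set of each map $i\mapsto\theta_j(Z_{iS})$, $j\in I'$. Let $Q_B$ be the
orthogonal projection onto this subspace.

For $k=1,2$, let $g_{kj}$ be the score function of column $j$ in scoring
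batch $k$. Put $\hat Z^{(k)}_{ij}=g_{kj}(Z_{ij})$ for $j\in I'$. For
$j\notin I'$, let $\hat Z^{(k)}_j$ be the normal scores of $Z_j$. Define
\[
 T_B=\tfrac12\big(\hat Z^{(1)T}Q_B\hat Z^{(2)}
 +\hat Z^{(2)T}Q_B\hat Z^{(1)}\big).
\]
Let $\rho(B)$ be $\rho_{uv|S}(T_B)$ truncated to $[-1,1]$, or zero if it
is undefined. Put $s'=L^3s$. Among the sets $B$ with $|B|\le s'$, let
$\hat B$ minimize
\begin{equation}\label{eq:osc}
 \max\{|\rho(B')-\rho(B)|:B'\supseteq B,\ |B'|\le2s'\}.
\end{equation}
The calibrated estimator is $\tilde\rho_{uv|S}=\rho(\hat B)$.

The use of two scoring batches is the double cross-fitting of Newey and
Robins \cite{NR}. The choice of $\hat B$ follows the idea of resilience
\cite{SCV}, and Step~3 below is the small-ball method \cite{KM}.

\begin{proof}[Proof of Proposition~\ref{prop:cal}]
Condition on base and validation batches for which the conclusions of
Lemma~\ref{lem:anchors} hold. Every random bound asserted below is
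likely. We have $|A|\ge0.7m$, so $Q:=Q_\emptyset$ has rank $\nu\ge m/2$.
All the $Q_B$ are functions of $Z_S$. They are therefore independent of
$(W_u,W_v)$ and of the scoring batches.

\emph{Step 1: exceptional rows.} For $j\in I'$, let $\mathcal G_j$
consist of the rows $i\in A$ that avoid the event in
\eqref{eq:accurate} and for which $Z_{ij}$ lies in a regular $w_j$-bin
of the test batch. By Chernoff's bound and Lemma~\ref{lem:bins},
$|A\setminus\mathcal G_j|=O(L^2s)$. Given the test batch, apply
Lemma~\ref{lem:incr} to $g_{kj}$ and the pairs
$(Z_{ij},\theta_j(Z_{iS}))$, $i\in\mathcal G_j$. Call the resulting
vector $E^{(k)}_j$. For $j\notin I'$ put $E^{(k)}_j=\hat Z^{(k)}_j-Z_j$.
Lemma~\ref{lem:scores} and $\ell_j>\eta/4$ give
\begin{equation}\label{eq:fallback}
 \|E^{(k)}_j\|=O(\ell_j\sqrt t)\qquad(j\notin I').
\end{equation}
There is a set $B^*$ of $O(L^2s)\le s'$ rows such that, for
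$i\in A\setminus B^*$, $j\in I'$ and $k=1,2$,
\[
 \hat Z^{(k)}_{ij}=Z_{ij}+E^{(k)}_{ij}
 +g_{kj}(\theta_j(Z_{iS}))-\theta_j(Z_{iS}).
\]
The last two terms are constant on the level sets of the anchor. Hence
\begin{equation}\label{eq:exact}
 Q_B\hat Z^{(k)}=Q_B(Z+E^{(k)})\qquad\text{for all }B\supseteq B^*.
\end{equation}

\emph{Step 2: noise.} Let $\mathcal N_k$ consist of $W_u$, $W_v$ and the
vectors $E^{(k)}_j/\ell_j$, $j\in I$. All of these have norm
$O(\sqrt m)$. By the $\chi^2$ tail bound and polarization,
\begin{equation}\label{eq:noise1}
 W_j^TQW_l=\nu\Gamma_{jl}+O(s)\qquad(j,l\in\{u,v\}).
\end{equation}
For every other pair $x\in\mathcal N_1$, $y\in\mathcal N_2$,
\begin{equation}\label{eq:noise2}
 x^TQy=O(\sqrt{tm})=O(s).
\end{equation}
This follows from \eqref{eq:fallback} if that bound applies to $x$ or
$y$. Otherwise one of the two vectors comes from a scoring batch on
which the other does not depend, and Lemma~\ref{lem:incr}(b) applies.

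Let $P_B$ project onto the sum of the ranges of $Q-Q_B$ and $Q_BZ_S$. It
is a function of $Z_S$ and has rank at most $|B|+q$. Put
$\Delta=Ls'=L^4s$. Take a $1/2$-net of the unit sphere in the range of
each $P_B$ with $|B|\le2s'$. These nets have $e^{O(\Delta)}$ points in
total. Apply Lemma~\ref{lem:incr}(b) with $\tau$ a large multiple of
$\Delta$, the normal tail bound, or \eqref{eq:fallback}, as appropriate.
We obtain
\begin{equation}\label{eq:proj}
 \|P_Bx\|^2=O(\Delta)\qquad
 (x\in\mathcal N_1\cup\mathcal N_2,\ |B|\le2s').
\end{equation}
Since $0\preceq Q-Q_B\preceq P_B$, the bounds \eqref{eq:noise1} and
\eqref{eq:noise2} hold for all these $B$, with $Q_B$ in place of $Q$ and
$\Delta$ in place of $s$.

\emph{Step 3: the conditioning variables.} We show that
\begin{equation}\label{eq:smallball}
 \|Q_BZx\|=\Omega\Big(\frac{\sqrt m\,\|x\|_\infty}{m+\lambda^{-1/2}}\Big)
 \qquad(x\in\RR^S,\ |B|\le2s').
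\end{equation}
Let $\mathcal V$ be the span of the indicator functions of the level
sets of the anchors. It has dimension $O(m/L^2)$, and
\[
 \|Q_BZx\|^2=\min_{\psi\in\mathcal V}\sum_{i\in A\setminus B}
 \big(x^TZ_{iS}-\psi(Z_{iS})\big)^2.
\]
Fix $\psi\in\mathcal V$ and $x$ with $\|x\|_\infty=|x_j|=1$. Given
$Y_{S\setminus j}$, the law of $Y_j$ is $N(\mu,\omega^2)$, where
$\lambda\le\omega^2\le1$. Cut the $j$th axis at the base values and at
the multiples of $\omega$. On each piece, $\psi$ is constant in $Y_j$.
The condition $|x^TY_S-\psi(Y_S)|\le\delta$ thus holds on a part of it
of length at most $2\delta$. The conditional density on a piece with
left end $y$ is at most a constant times the $N(\mu,2\omega^2)$ density
at $y$. The expectation of the latter is the $N(0,1+\omega^2)$ density
at $y$. Summing over the cut points gives
\[
 \PP\big(|x^TY_S-\psi(Y_S)|\le\delta\big)
 =O\big(\delta(m+\lambda^{-1/2})\big).
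\]
Take $\delta$ to be a small multiple of $1/(m+\lambda^{-1/2})$, so that
this is at most $1/10$. As $x$ and $\psi$ vary, these events cut out
$e^{O(m/L)}$ subsets of any $2m$ points. So, uniformly, each of them
contains at most $m/5$ test rows. As $|A\setminus B|\ge0.6m$, the sum
above is at least $0.4m\delta^2$. This proves \eqref{eq:smallball}.

\emph{Step 4: conclusion.} Let $B\supseteq B^*$ with $|B|\le2s'$, and
put $\kappa=L^4(1+1/(m\sqrt\lambda))$. Note that
$\kappa^2\Delta/\nu=O(\varepsilon)$. We have
\[
 \sum_{j\in I}\ell_j|x_j|=O(\kappa)
\]
for $x\in\{r_u,r_v\}$, by \eqref{eq:l1} and the definition of $\ell_j$.
By \eqref{eq:smallball}, the same bound holds for $x\in\RR^S$ with
$\|Q_BZx\|^2=\nu$. For such an $x$, the vector $Q_BZx$ lies in the range
of $P_B$. By \eqref{eq:proj}, its inner product with any member of
$\mathcal N_1\cup\mathcal N_2$ is $O(\sqrt{\nu\Delta})$. Expanding $T_B$
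with \eqref{eq:exact} and using Step~2, we find for $j,l\in\{u,v\}$ that
\begin{align*}
 r_j^TT_Br_l&=\nu\Gamma_{jl}+O(\kappa^2\Delta),\\
 x^TT_Br_j&=O(\kappa\sqrt{\nu\Delta}+\kappa^2\Delta),\\
 x^TT_Bx&=\nu+O(\kappa\sqrt{\nu\Delta}+\kappa^2\Delta).
\end{align*}
Apply Lemma~\ref{lem:schur} to $T_B/\nu$, with $U$ chosen so that
$U^TZ^TQ_BZU=\nu\,\mathrm{Id}$. It gives
$\rho(B)=\rho_{uv|S}+O(\varepsilon)$, uniformly in $B$. The quantity
\eqref{eq:osc} is therefore $O(\varepsilon)$ at $B^*$, and hence also at
$\hat B$. Finally,
\[
 \rho(\hat B)=\rho(\hat B\cup B^*)+O(\varepsilon)
 =\rho_{uv|S}+O(\varepsilon).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $K_q'=25K_q^2$ and $t=\mathcal E/(K_q'(\log n)^{26})$. If $t<1$,
the claimed bound exceeds one and any tuning will do. Otherwise the
error in Proposition~\ref{prop:cal} is at most $2c/5$. A union bound
over at most $p^q$ triples and Theorem~\ref{thm:pc} finish the proof.
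\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

In this section, implied constants are absolute. Fix algebraically
independent positive numbers $\xi_1,\dots,\xi_{16}$, and put
$b_j=(1,\xi_j)^T$. A \emph{block} consists of independent standard
normal variables $Y_1,\dots,Y_{16}$, the parents, together with
\[
 (Y_u,Y_v)^T=\sum_{j=1}^{16}b_jY_j+\epsilon W,\qquad
 W\sim N(0,\Gamma),\qquad
 \Gamma=\begin{pmatrix}1&\rho\\\rho&1\end{pmatrix}.
\]
Here $W$ is independent of the parents. The block is Markov to the DAG
with edges $j\to u$ and $j\to v$ for all $j$, plus $u\to v$ if
$\rho\ne0$. This DAG has $18$ nodes and degree at most $17$.

\begin{lemma}[Faithfulness of a block]\label{lem:block}
There is a constant $c_1>0$ such that, for $0<\epsilon\le c_1$ and
$0\le\rho\le c_1$, the block is faithful to its DAG and its correlation
matrix has smallest eigenvalue at least $c_1\epsilon^2$. Every non-zero
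partial correlation other than $\rho_{uv|\{1,\dots,16\}}=\rho$ has
absolute value at least $c_1$.
\end{lemma}

\begin{proof}
Let $F$ be the set of parents that are not conditioned on. Given the
other parents, $(Y_u,Y_v)$ has covariance matrix
$H=\sum_{l\in F}b_lb_l^T+\epsilon^2\Gamma$. Two parents are independent
and d-separated when neither $u$ nor $v$ is conditioned on. The table
lists the other conditional covariances at $\epsilon=0$. In it,
$j,k\in F$ are distinct and sums run over $l\in F$.
\[
\begin{array}{c|c|c|c}
\text{pair}&\text{also given}&\text{covariance}&\text{case}\\\hline
u,v&-&\sum\xi_l&|F|\ge1\\
j,u&-&1&\\
j,v&-&\xi_j&\\
j,u&v&\sum\xi_l(\xi_l-\xi_j)/H_{22}&|F|\ge2\\
j,v&u&\sum(\xi_j-\xi_l)/H_{11}&|F|\ge2\\
j,k&u&-1/H_{11}&\\
j,k&v&-\xi_j\xi_k/H_{22}&\\
j,k&u,v&-\sum(\xi_l-\xi_j)(\xi_l-\xi_k)/\det H&|F|\ge3
\end{array}
\]
All numerators and denominators are non-zero, by algebraic independence.
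By continuity, and because variances are bounded, the corresponding
partial correlations stay away from zero for small $\epsilon$.

The remaining cases condition on all other variables, so they can be
read from the precision matrix $\Omega$. With
$M=(-b_1,\dots,-b_{16},\mathrm{Id}_2)$,
\[
 \epsilon^2\Omega=M^T\Gamma^{-1}M+\epsilon^2(\mathrm{Id}_{16}\oplus0).
\]
At $\epsilon=\rho=0$, all entries of the right side are non-zero, except
the one for the pair $u,v$. The partial correlation of that pair is
$\rho$. Thus every vanishing partial correlation corresponds to a
d-separation, which gives faithfulness. Finally,
$\|\Omega\|=O(\epsilon^{-2})$ and the variances are bounded, which gives
the eigenvalue bound.
\end{proof}

The \emph{affinity} of two laws with densities $\phi_0,\phi_1$ is
$\int\sqrt{\phi_0\phi_1}$. It cannot decrease when we pass to a function
of the data.

\begin{lemma}[Information in the ranks]\label{lem:affinity}
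Let $c\le1/2$. The laws of the ranks of $n$ observations of a block
under $\rho=0$ and $\rho=c$ have affinity at least
$\exp(-O(nc^2\min\{1,n^4\epsilon^4\}))$.
\end{lemma}

\begin{proof}
Let $Z_{ij}$ be the values of the parents. Call
$[k2^{-r}/n,(k+1)2^{-r}/n)$ a \emph{cell}, for integers $k$ and $r\ge0$.
Reveal the longest cell $J_{ij}$ that contains $Z_{ij}$ and no other
value of column $j$. These cells determine the ranks of the parents.
They do not change when the $Z_{ij}$ move within them. Given the cells,
the $Z_{ij}$ are therefore independent truncated normal variables.

Let $\ell_i$ be the twelfth largest of the sixteen cell lengths in row
$i$. For twelve parents with the longest cells, reveal also the cell of
length $\ell_i$ that contains $Z_{ij}$. Conditional independence
persists, and the law of the revealed information $\mathcal F$ does not
depend on $\rho$.

Let $x\le1$. If $J_{ij}$ is shorter than $x/n$, another value of column
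$j$ lies within $2x/n$ of $Z_{ij}$. Given row $i$, these events are
independent over $j$, each of probability $O(x)$. Five of them must
occur for $\ell_i<x/n$. Hence
\begin{equation}\label{eq:cells}
 \PP(\ell_i<x/n\mid\text{row }i)=O(x^5),\qquad
 \EE(\ell_i^{-4}\mid\text{row }i)=O(n^4).
\end{equation}

Condition on $\mathcal F$. The twelve selected parents in row $i$ have
unimodal densities on intervals of length $\ell_i$. These densities are
bounded by $A_i/\ell_i$, where $A_i$ is $\mathcal F$-measurable and
$1\le A_i\le\exp(1+\max_j|Z_{ij}|)$. Split them into two groups of six.
Let $\phi$ and $\psi$ be the densities on $\RR^2$ of the two sums
$\sum b_jZ_{ij}$. We claim that
\begin{equation}\label{eq:fisher}
 \int\frac{\|\nabla\phi\|^2}{\phi}=O(A_i^4/\ell_i^2),
\end{equation}
and likewise for $\psi$. This is a planar analogue of the bound for
triple convolutions in \cite{BCG}. To prove it, rescale to $\ell_i=1$.
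Any two of the $b_j$ are linearly independent. The sum of two terms thus
has a density bounded by $O(A_i^2)$, whose gradient is a measure of
total variation $O(A_i)$. As $\phi$ is the convolution of three such
densities, its Hessian has norm at most some $M_i=O(A_i^4)$. Since
$\phi\ge0$, Taylor's formula gives $\|\nabla\phi\|^2\le2M_i\phi$. The
support of $\phi$ has area $O(1)$, and \eqref{eq:fisher} follows.

Given $\mathcal F$, the pairs $(Y_u,Y_v)$ in different rows are
independent. In row $i$, their density is
$\pi_\rho=\phi*\psi*\chi_\rho$, where $\chi_\rho$ accounts for
$\epsilon W$ and the other four parents. The density of $\epsilon W$
satisfies $\partial_\rho=\epsilon^2\partial_1\partial_2$. Therefore
\[
 \partial_\rho\pi_\rho
 =\epsilon^2(\partial_1\phi)*(\partial_2\psi)*\chi_\rho.
\]
So $\partial_\rho\log\pi_\rho$ is $\epsilon^2$ times a conditional
expectation of the product of the independent variables
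$\partial_1\phi/\phi$ and $\partial_2\psi/\psi$. By Jensen's inequality
and \eqref{eq:fisher}, the Fisher information about $\rho$ is
$O(\epsilon^4A_i^8/\ell_i^4)$. It is also at most the information in
$W$, which is $(1+\rho^2)/(1-\rho^2)^2\le4$. Integrating
$\partial_\rho\sqrt{\pi_\rho}$ over $[0,c]$ gives
\[
 h_i^2:=\int(\sqrt{\pi_c}-\sqrt{\pi_0})^2
 \le c^2\min\{1,O(\epsilon^4A_i^8/\ell_i^4)\}.
\]
By \eqref{eq:cells}, $\EE h_i^2=O(c^2\min\{1,n^4\epsilon^4\})$. All
ranks are functions of $\mathcal F$ and the $n$ pairs $(Y_u,Y_v)$. Their
affinity is thus at least
\[
 \EE\prod_i(1-h_i^2/2)\ge\EE\exp\Big(-\sum_ih_i^2\Big)
 \ge\exp\Big(-\sum_i\EE h_i^2\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $N=\lfloor p/18\rfloor\ge p/36$ independent blocks with
$\epsilon^2=\lambda/c_1$. Leave the other nodes isolated, and
standardize all variables. Choose $\rho\in\{0,c\}$ uniformly and
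independently for each block. If $c_0$ is small, Lemma~\ref{lem:block}
shows that the resulting distributions lie in
$\mathcal P(p,q,c,\lambda)$ for every choice of transformations.
Different choices of the $\rho$'s give different skeletons.

The Bayes error in a test between two equally likely laws is at least a
quarter of their squared affinity. By Lemma~\ref{lem:affinity}, a
rank-based guess of $\rho$ in one block errs with probability at least
$x=\frac14e^{-K\mathcal E}$. The posterior distribution factorizes over
the blocks. So any randomized rank-based estimator of $C(G)$ has average
error probability at least
\[
 1-(1-x)^N\ge\tfrac12\min\{1,Nx\}.
\]
Lemma~\ref{lem:ramsey} in the appendix transfers this bound to the
maximal error probability of an arbitrary estimator.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For graphs of bounded degree, unknown monotone marginals cost at most a
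logarithmic factor as long as $\lambda\ge n^{-2}$. Below that level, and
for degree bounds of at least $17$, they multiply the optimal error
exponent by $n^4\lambda^2$. For growing degree, replacing Spearman's or
Kendall's correlations by normal scores recovers the Gaussian
consistency condition whenever $\lambda$ is at least of order $c$.

Several questions remain open. We have not optimized the power of
$\log n$ or the number $17$, and very small degrees may permit better
rates. We do not determine the optimal dependence on a growing degree.
Nor do we give a polynomial-time test that attains the exponent in
Theorem~\ref{thm:main}.

\appendix
\section{Reduction to ranks}

The use of Ramsey's theorem to make a procedure depend only on
comparisons is familiar from decision tree complexity \cite{MSM}.

\begin{lemma}\label{lem:ramsey}
Let $\hat C$ be an estimator with finitely many values, $\mathcal S$ a
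finite set of positive definite correlation matrices, and $\delta>0$.
There are transformations $f$ and a randomized rank-based estimator
$C'$ such that, for every $\Sigma\in\mathcal S$, the laws of $\hat C$
and $C'$ under $\mathit{NPN}(f,\Sigma)$ are within $\delta$ in total
variation.
\end{lemma}

\begin{proof}
Split a set $H$ of $np$ positive integers, in increasing order, into $p$
groups of size $n$. For a rank array $r$, let $x(H,r)$ be the
$n\times p$ matrix with ranks $r$ whose $j$th column lists the $j$th
group. Let $U$ be uniform on $[0,1)^{n\times p}$. Partition the possible
laws of the estimator into finitely many classes of diameter at most
$\delta/2$. Color $H$ by the classes of the laws of $\hat C(x(H,r)+U)$,
for all $r$. By Ramsey's theorem, there is an infinite set all of whose
$np$-element subsets have the same color. Fix one such subset $H_0$, and
put $C'(r)=\hat C(x(H_0,r)+U)$.

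For a large integer $N$, choose elements
$x_{1,0}<\dots<x_{1,N-1}<x_{2,0}<\dots<x_{p,N-1}$ of the infinite set.
With $\{\cdot\}$ denoting the fractional part, define the strictly
increasing functions
\[
 f_j(z)=x_{j,\lfloor N\Phi(z)\rfloor}+\{N\Phi(z)\}.
\]
The array $(\Phi(Z_{ij}))$ has a density on the unit cube. Its averages
over cubes of side $1/N$ converge to it in $L^1$. So, up to $o(1)$ in
total variation as $N\to\infty$, the fractional parts may be replaced by
an independent copy of $U$. With probability $1-o(1)$, the integer parts
in each column are distinct. They then form a matrix $x(H,r)$, where $r$
is the observed rank array and $H$ has the same color as $H_0$. The laws
of $\hat C$ and $C'$ thus differ by at most $\delta/2+o(1)$, for each of
the finitely many $\Sigma$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BK} R.~F. Barber and M.~Kolar, \emph{ROCKET: Robust confidence
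intervals via Kendall's tau for transelliptical graphical models}, Ann.
Statist. 46 (2018).
\bibitem{BF} P.~Berthet and J.-C. Fort, \emph{Exact rate of convergence
of the mean Wasserstein distance between the empirical and true Gaussian
distribution}, arXiv:2001.09817.
\bibitem{BCG} S.~Bobkov, G.~Chistyakov and F.~G\"otze, \emph{Fisher
information and the central limit theorem}, Probab. Theory Related
Fields 159 (2014).
\bibitem{BL} S.~Bobkov and M.~Ledoux, \emph{One-dimensional empirical
measures, order statistics, and Kantorovich transport distances}, Mem.
Amer. Math. Soc. 261 (2019).
\bibitem{Bo} C.~Borell, \emph{Convex measures on locally convex spaces},
Ark. Mat. 12 (1974).
\bibitem{CDHY} J.~Chang, Y.~Du, J.~He and Q.~Yao, \emph{Testing
independence and conditional independence in high dimensions via
coordinatewise Gaussianization}, arXiv:2504.02233.
\bibitem{DS} K.~Davidson and S.~Szarek, \emph{Local operator theory,
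random matrices and Banach spaces}, Handbook of the Geometry of Banach
Spaces, Vol.~I, 2001.
\bibitem{GWA} M.~Gao, Y.~Wang and B.~Aragam, \emph{Optimal structure
learning and conditional independence testing}, arXiv:2507.05689.
\bibitem{HD} N.~Harris and M.~Drton, \emph{PC algorithm for Gaussian
copula graphical models}, arXiv:1207.0242, whose numbering we use.
Published as \emph{PC algorithm for nonparanormal graphical models},
J. Mach. Learn. Res. 14 (2013), 3365--3383.
\bibitem{KB} M.~Kalisch and P.~B\"uhlmann, \emph{Estimating
high-dimensional directed acyclic graphs with the PC-algorithm},
J. Mach. Learn. Res. 8 (2007).
\bibitem{KW} C.~Klaassen and J.~Wellner, \emph{Efficient estimation in
the bivariate normal copula model: normal margins are least favourable},
Bernoulli 3 (1997).
\bibitem{KM} V.~Koltchinskii and S.~Mendelson, \emph{Bounding the
smallest singular value of a random matrix without concentration}, Int.
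Math. Res. Not. (2015).
\bibitem{LLW} H.~Liu, J.~Lafferty and L.~Wasserman, \emph{The
nonparanormal: semiparametric estimation of high dimensional undirected
graphs}, J. Mach. Learn. Res. 10 (2009).
\bibitem{MHZ} Q.~Mai, D.~He and H.~Zou, \emph{Coordinatewise
Gaussianization: theories and applications}, J. Amer. Statist. Assoc.
118 (2023).
\bibitem{MZ} R.~Mitra and C.-H. Zhang, \emph{Multivariate analysis of
nonparametric estimates of large correlation matrices}, arXiv:1403.6195.
\bibitem{MSM} S.~Moran, M.~Snir and U.~Manber, \emph{Applications of
Ramsey's theorem to decision tree complexity}, J. ACM 32 (1985).
\bibitem{NR} W.~Newey and J.~Robins, \emph{Cross-fitting and fast
remainder rates for semiparametric estimation}, arXiv:1801.09138.
\bibitem{SGS} P.~Spirtes, C.~Glymour and R.~Scheines, \emph{Causation,
Prediction, and Search}, 2nd ed., MIT Press, 2000.
\bibitem{SCV} J.~Steinhardt, M.~Charikar and G.~Valiant,
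\emph{Resilience: a criterion for learning in the presence of arbitrary
outliers}, Proc. ITCS, 2018.
\bibitem{Ta} M.~Talagrand, \emph{Concentration of measure and
isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES 81
(1995).
\bibitem{WGTAB} Y.~Wang, M.~Gao, W.~M. Tai, B.~Aragam and
A.~Bhattacharyya, \emph{Optimal estimation of Gaussian (poly)trees},
arXiv:2402.06380.
\end{thebibliography}

\end{document}
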